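\documentclass[review]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\mR}{\mathbb R}
\newcommand{\mRp}{\mathbb R_{\geq 0}}
\newcommand{\X}{\mathcal X}

\begin{document}
\begin{frontmatter}

\title{Sharp growth conditions for global exponential stability and ISS of time-delay systems under point-wise dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lyapunov-Krasovskii functional with point-wise dissipation is known to yield exponential input-to-state stability (exp-ISS) of a delay system under either a right or a left growth condition on the vector field. We replace both by a single weaker condition, under which the functional needs no lower bound other than zero. For right growth, we compute the optimal margin for an additional term in the history norm. We then show that the order of growth cannot be raised: as soon as any superlinear growth is allowed, a quadratic point-wise dissipation no longer implies global exponential stability. In particular, a scalar cubic equation answers in the negative a question of Chaillet, Karafyllis, Pepe and Wang. Finally, we characterize the pairs of dissipation and right growth rates for which a point-wise dissipation implies ISS.
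\end{abstract}

\end{frontmatter}

\section{Introduction}

Input-to-state stability (ISS) \cite{Sontag} is a standard way to quantify the effect of disturbances on a nonlinear system. For time-delay systems, it is usually established with a Lyapunov-Krasovskii functional (LKF) that dissipates in terms of the LKF itself or of the history norm \cite{PJ,KPJ,survey}. The functionals met in practice often dissipate only in terms of the current value of the solution. Such a \emph{point-wise dissipation} suffices for global asymptotic stability \cite{Kra} and for integral ISS \cite{CGP}. It was conjectured in \cite{CPMC} that it suffices for ISS too.

For exponential estimates, the reference result is due to Chaillet, Karafyllis, Pepe and Wang \cite{CKPW}. Extending the globally Lipschitz case of \cite{COP}, they derive exp-ISS from a quadratic point-wise dissipation, provided that a quadratic form of the solution cannot increase too fast (right growth) or cannot decrease too fast (left growth). They also tolerate a small positive term in the history norm. They ask whether their two proofs can be unified, and whether exp-ISS or global exponential stability (GES) holds with no growth condition. The GES question is also recorded in \cite[Section 8.2]{survey}.

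Later progress concerns ISS. Nonlinear growth conditions were given in \cite{Loko}. It was shown in \cite{MWCB} that none is needed if the same LKF also certifies uniform global stability. In the opposite direction, De Iuliis and Pepe \cite{DP} presented a counterexample to the ISS conjecture. A further one, which is uniformly globally stable, is known to us through its description in \cite{MWCB}. The example of \cite{DP} has quadratic bounds, so it also rules out exp-ISS. However, it is GES when the input is zero, and therefore does not address the GES question. Nor does it locate the growth at which stability is lost.

This paper strengthens both theorems of \cite{CKPW} and determines how far they can go. We first obtain exp-ISS under a one-sided condition that contains the right and left ones, with a single proof and without the lower bound on the LKF required there for left growth (Theorem \ref{th-mixed}). For right growth, we find the optimal margin for the history term. It is of order $1/\Delta$ for a large delay $\Delta$, whereas the corresponding estimate in \cite{CKPW} is of order $e^{-4\Delta}$ (Theorem \ref{th-margin}). We then answer the GES question in the negative, for every superlinear growth however slow (Theorem \ref{th-GES}). Last, we give a necessary and sufficient condition on the dissipation and right growth rates for the ISS conjecture to hold (Theorem \ref{th-ISS}). For a quadratic dissipation, the threshold is cubic growth of the vector field.

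\vspace{3mm}
\noindent\textbf{Notation.} A delay $\Delta>0$ is fixed. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the (essential) supremum norm. We let $\X^n:=C([-\Delta,0];\mR^n)$, and $\mathcal W^n$ is the dense subset of its Lipschitz elements. Histories are denoted by $x_t(\tau):=x(t+\tau)$, $\tau\in[-\Delta,0]$. Inputs belong to $\mathcal U^m:=L^\infty_{loc}(\mRp;\mR^m)$, and $u_{[0,t]}$ is the restriction of $u$ to $[0,t]$. The class $\mathcal N$ consists of the continuous non-decreasing functions $\mRp\to\mRp$ vanishing at zero, and $\mathcal K_\infty$, $\mathcal{KL}$ are the usual comparison classes. Driver's derivative of $V:\X^n\to\mR$ is
\[
D^+V(\phi,w):=\limsup_{h\to0^+}\frac{V(\phi_{h,w})-V(\phi)}{h},
\]
where $\phi_{h,w}(\tau)$ equals $\phi(\tau+h)$ for $\tau\le-h$ and $\phi(0)+(\tau+h)w$ for $\tau\ge-h$.

\section{Context}

\subsection{Stability notions}

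We consider systems
\begin{equation}\label{sys}
\dot x(t)=f(x_t,u(t)),
\end{equation}
where $f:\X^n\times\mR^m\to\mR^n$ is Lipschitz on bounded sets and $f(0,0)=0$. When there is no input, we write $f_0(\phi)$ for the vector field.

\begin{definition}[ISS, exp-ISS, GES]
The system \eqref{sys} is \emph{ISS} if there are $\beta\in\mathcal{KL}$ and $\mu\in\mathcal N$ such that all its solutions are global and obey
\[
|x(t)|\le\beta(\|x_0\|,t)+\mu(\|u_{[0,t]}\|),\quad\forall t\ge0.
\]
It is \emph{exp-ISS} if one can take $\beta(r,t)=kre^{-\eta t}$ with $k,\eta>0$, and it has a \emph{linear gain} if $\mu$ can moreover be taken linear. An input-free system is \emph{GES} if this exponential estimate holds with $\mu=0$.
\end{definition}

We use three standard facts.
\begin{itemize}
\item[(F1)] Maximal solutions exist and are unique, and the bounded ones are global \cite[Theorem 2]{survey}. If a solution exists on $[0,T]$, then so do those whose data $(x_0,u)$ are close enough in supremum norm, and they depend continuously on these data, uniformly on $[0,T]$ (by Gronwall's inequality).
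\item[(F2)] If $x_0\in\mathcal W^n$ and $V$ is Lipschitz on bounded sets, then $x$ and $t\mapsto V(x_t)$ are locally Lipschitz, and $\frac{d}{dt}V(x_t)=D^+V(x_t,f(x_t,u(t)))$ almost everywhere \cite{Pepe1,Pepe2}.
\item[(F3)] Let $W$ be Lipschitz on bounded sets and $\alpha_1,\dots,\alpha_4\in\mathcal K_\infty$. If $\alpha_1(\|\phi\|)\le W(\phi)\le\alpha_2(\|\phi\|)$ for all $\phi$, and $D^+W(\phi,f(\phi,v))\le-\alpha_3(\|\phi\|)$ whenever $\|\phi\|\ge\alpha_4(|v|)$, then \eqref{sys} is ISS \cite{PJ,KPJ}.
\end{itemize}

\subsection{Existing growth conditions}

\begin{assumption}[Quadratic point-wise dissipation]\label{ass}
A functional $V$, Lipschitz on bounded sets, constants $\overline a,a>0$, $c\ge0$, and $\gamma\in\mathcal N$ are given such that, for all $\phi\in\X^n$ and $v\in\mR^m$,
\begin{align}
0\le V(\phi)&\le\overline a\|\phi\|^2,\label{Vb}\\
D^+V(\phi,f(\phi,v))&\le-a|\phi(0)|^2+c\|\phi\|^2+\gamma(|v|).\label{Vd}
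\end{align}
\end{assumption}

The next statement gathers Theorems 3 and 4 of \cite{CKPW}.

\begin{theorem}[Existing right and left growth conditions]\label{th-old}
Let Assumption \ref{ass} hold, let $P$ be symmetric positive definite and let $\sigma>0$. Suppose either that
\begin{equation}\label{right}
\phi(0)^\top Pf(\phi,v)\le\sigma\left(\|\phi\|^2+\gamma(|v|)\right),\quad\forall\phi,v,
\end{equation}
or that, for some $\underline a>0$,
\begin{equation}\label{left}
V(\phi)\ge\underline a|\phi(0)|^2,\qquad
\phi(0)^\top Pf(\phi,v)\ge-\sigma\left(\|\phi\|^2+\gamma(|v|)\right),\quad\forall\phi,v.
\end{equation}
Then \eqref{sys} is exp-ISS if $c$ is below some margin $\bar c>0$.
\end{theorem}

\section{Growth conditions for exp-ISS}

\subsection{One-sided growth condition}

A lower bound on the derivative of $x^\top Px$ is an upper bound on that of $-x^\top Px$. This suggests bounding from above the derivatives of several functions of arbitrary sign. The following result is proved in Section \ref{pf-main}.

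\begin{theorem}[Exp-ISS under a one-sided growth condition]\label{th-mixed}
Let Assumption \ref{ass} hold. Suppose that $Q_1,\dots,Q_d\in C^1(\mR^n;\mR)$ and $p_m,p_M,\sigma>0$ satisfy, for all $x\in\mR^n$, $\phi\in\X^n$ and $v\in\mR^m$,
\begin{align}
p_m|x|^2&\le\max_i|Q_i(x)|\le p_M|x|^2,\label{Qb}\\
\nabla Q_i(\phi(0))f(\phi,v)&\le2\sigma\left(\|\phi\|^2+\gamma(|v|)\right),\quad i=1,\dots,d.\label{Qd}
\end{align}
Let $\Lambda:=2\sigma\Delta/p_m$. Then \eqref{sys} is exp-ISS provided that
\begin{equation}\label{cmixed}
c<\frac{ap_m}{p_M}\,\frac1{6(1+2\Lambda)}.
\end{equation}
The gain can be taken proportional to $\sqrt\gamma$, hence linear if $\gamma(s)=\gamma_0s^2$.
\end{theorem}

The choices $Q_1(x)=\pm x^\top Px$ recover both parts of Theorem \ref{th-old}, and show that the lower bound on $V$ in \eqref{left} is superfluous. One may also impose right growth on some coordinates and left growth on the others. With $Q_i(x)=\pm x_i|x_i|$, it is even enough that each component of $f$ be bounded \emph{from one side}, namely $\pm f_i(\phi,v)\le\ell(\|\phi\|+\sqrt{\gamma(|v|)})$ for some $\ell>0$ and a sign depending on $i$. For input-free systems, the conclusion is GES.

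\begin{remark}[Size of the margin]
The margin \eqref{cmixed} does not involve $\overline a$. The one obtained in \cite{CKPW} for left growth (where one may assume $\underline a\le a$) is at most $\underline ap_m/(32p_M(1+8\Lambda))$, and it tends to zero as $\overline a$ grows.
\end{remark}

The proof rests on two lemmas. The first is a criterion in the spirit of Datko's theorem \cite{Datko}. It does not presuppose that solutions are global, which is why $V$ needs no lower bound.

\begin{lemma}[Integral criterion for exp-ISS]\label{lem-int}
Let $K>0$ and $\gamma\in\mathcal N$. Suppose that, for all $x_0\in\mathcal W^n$, all $u\in\mathcal U^m$, and all $T>0$ such that the solution exists on $[0,T]$,
\begin{equation}\label{int}
\int_0^T\|x_t\|^2dt\le K\left(\|x_0\|^2+(1+T)\gamma(\|u_{[0,T]}\|)\right).
\end{equation}
Then \eqref{sys} is exp-ISS, with a gain proportional to $\sqrt\gamma$.
\end{lemma}

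The second compares the history norm with the current norm on average. As in classical one-sided Tauberian arguments, an upper bound on the derivative makes a large positive value persist backward in time and a large negative value persist forward in time.

\begin{lemma}[History norm versus current norm]\label{lem-mixed}
Under \eqref{Qb}-\eqref{Qd}, there is $C>0$ such that, for all $x_0$, $u$ and $T$ as in Lemma \ref{lem-int},
\begin{equation}\label{avg}
\kappa_*\int_0^T\|x_t\|^2dt\le\int_0^T|x(t)|^2dt+C\left(\|x_0\|^2+(1+T)\gamma(\|u_{[0,T]}\|)\right),
\end{equation}
where $\kappa_*:=p_m/(6p_M(1+2\Lambda))$.
\end{lemma}

\subsection{Optimal margin under the right growth condition}

Under \eqref{right}, the margin can be computed exactly. Define
\[
\kappa(\Lambda):=\sqrt{1+\Lambda^2}-\Lambda,\qquad\text{so that}\qquad 1\le(1+2\Lambda)\kappa(\Lambda)\le\tfrac54.
\]

\begin{theorem}[Optimal margin]\label{th-margin}
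The following statements hold.
\begin{itemize}
\item[$i)$] Let Assumption \ref{ass} and \eqref{right} hold, and let $p_m\le p_M$ be the extreme eigenvalues of $P$. Then the conclusions of Theorem \ref{th-mixed} hold provided that
\[
c<\frac{ap_m}{p_M}\,\kappa\!\left(\frac{2\sigma\Delta}{p_m}\right).
\]
\item[$ii)$] Given any $a,\sigma>0$ and any $c>a\kappa(2\sigma\Delta)$, some globally Lipschitz input-free system in $\mR^3$ satisfies Assumption \ref{ass} (for some $\overline a$) and \eqref{right} with $P=I$, and yet has a non-zero periodic solution.
\end{itemize}
\end{theorem}

Thus, for $P=I$, the best margin depending only on $a$, $\sigma$ and $\Delta$ is
\[
\bar c=a\left(\sqrt{1+4\sigma^2\Delta^2}-2\sigma\Delta\right),
\]
to be compared with $\frac a2e^{-2\Delta}\min\{1,e^{-2\Delta}/\sigma\}$ in \cite[Remark 1]{CKPW}. Item $ii)$ also shows that, for $p_m=p_M$, the margin \eqref{cmixed} is optimal up to a factor $15/2$. The two items are proved in Sections \ref{pf-main} and \ref{pf-opt}. The first relies on the following inequality.

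\begin{lemma}[Sharp inequality for sliding maxima]\label{lem-sharp}
Let $L,T>0$, let $y:[-\Delta,T]\to\mRp$ be Lipschitz, and let $M(t):=\max_{[t-\Delta,t]}y$. If $\dot y\le LM$ almost everywhere on $[0,T]$, then
\[
\kappa(L\Delta)\int_0^TM(t)dt\le\int_0^Ty(t)dt+\Delta M(0).
\]
\end{lemma}

\section{Superlinear growth}

We now let $\sigma$ depend on the history norm. By a \emph{growth rate}, we mean a locally Lipschitz non-decreasing function $\sigma:\mRp\to(0,+\infty)$.

\subsection{Global exponential stability}

For $\phi\in\X^1$, define
\begin{align}
H(\phi)&:=\phi(-\Delta)^3-\phi(0)^3-\frac{\phi(0)}\Delta\int_{-\Delta}^0\phi(s)^2ds,\label{H}\\
V_*(\phi)&:=\max_{\tau\in[-\Delta,0]}\left(\phi(\tau)^2-\frac1{2\Delta}\int_\tau^0\phi(s)^2ds\right).\label{Vstar}
\end{align}
The functional $V_*$ is Lipschitz on bounded sets and coercive:
\begin{equation}\label{coer}
\tfrac12\|\phi\|^2\le V_*(\phi)\le\|\phi\|^2.
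\end{equation}

\begin{theorem}[Point-wise dissipation does not imply GES]\label{th-GES}
The scalar system
\begin{equation}\label{cubic}
\dot x(t)=-x(t)-x(t)^3+x(t-\Delta)^3-\frac{x(t)}\Delta\int_{t-\Delta}^tx(s)^2ds
\end{equation}
is not GES, although its vector field $f_0$ satisfies, for some $a>0$,
\begin{equation}\label{pw}
D^+V_*(\phi,f_0(\phi))\le-a\phi(0)^2,\quad\forall\phi\in\X^1.
\end{equation}
Moreover, given any unbounded growth rate $\sigma$, some scalar system with $|f_0(\phi)|\le\sigma(\|\phi\|)\|\phi\|$ for all $\phi$ has these same two properties.
\end{theorem}

Consequently, the constant $\sigma$ in Theorems \ref{th-old} and \ref{th-mixed} cannot be replaced by any unbounded growth rate. This is so even if $c=0$, there is no input, $V$ is coercive, and the right and left conditions are both imposed. The proof, in Section \ref{pf-GES}, shows that a tall and narrow pulse is reproduced almost exactly after each delay period. Such a pulse dissipates very little compared with the square of its height.

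\subsection{Input-to-state stability}

Unlike GES, ISS withstands some superlinear growth. The next result, proved in Section \ref{pf-ISS}, says exactly how much.

\begin{theorem}[Growth threshold for ISS]\label{th-ISS}
Let $\alpha\in\mathcal K_\infty$ be locally Lipschitz and let $\sigma$ be a growth rate. The following statements are equivalent.
\begin{itemize}
\item[$i)$] A system \eqref{sys}, of any dimensions, is ISS whenever there are a functional $V$, Lipschitz on bounded sets, $\overline\alpha\in\mathcal K_\infty$ and $\gamma\in\mathcal N$ such that, for all $\phi$ and $v$,
\begin{align}
0\le V(\phi)&\le\overline\alpha(\|\phi\|),\label{n1}\\
D^+V(\phi,f(\phi,v))&\le-\alpha(|\phi(0)|)+\gamma(|v|),\label{n2}\\
\phi(0)^\top f(\phi,v)&\le\sigma(\|\phi\|)\|\phi\|^2+\gamma(|v|).\label{n3}
\end{align}
\item[$ii)$] $\displaystyle\lim_{r\to+\infty}\frac1{r\sigma(r)}\int_0^r\alpha(s)ds=+\infty$.
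\end{itemize}
When $ii)$ fails, there is a counterexample to $i)$ with $n=m=2$, with $V$ bounded below by a $\mathcal K_\infty$ function of $|\phi(0)|$, and with $|f(\phi,v)|\le\sigma(\|\phi\|)\|\phi\|+\sigma(0)|v|$.
\end{theorem}

The quotient in $ii)$ is the amount dissipated by a solution that climbs to height $r$ at speed $r\sigma(r)$. The condition asks that this amount eventually exceed what any bounded input can supply during one delay period. For $\alpha(r)=ar^2$, it reads $\sigma(r)=o(r^2)$: subcubic growth of the vector field ensures ISS, and cubic growth does not. By comparison, the vector field in \cite{DP} grows with degree eight. The criterion of \cite{Loko} asks the dissipation to dominate the growth of an auxiliary function of $x(t)$. For the function $|x|^2$ and a quadratic $\alpha$, this requires a bounded $\sigma$.

Theorems \ref{th-GES} and \ref{th-ISS} use two kinds of maximum functionals.

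\begin{lemma}[Maximum functionals]\label{lem-max}
Let $\Psi:\mR^n\to\mRp$ and $g:\mR^n\to\mR$ be locally Lipschitz, and let $\Psi'(z;w):=\limsup_{h\to0^+}(\Psi(z+hw)-\Psi(z))/h$. Consider either of the following choices:
\begin{itemize}
\item[$a)$] $U(\phi):=\max_{\tau\in[-\Delta,0]}e^{2\tau}\Psi(\phi(\tau))$ and $\Gamma(\phi):=-2U(\phi)$, with $\Psi\in C^1$;
\item[$b)$] $U(\phi):=\max_{\tau\in[-\Delta,0]}\big(\Psi(\phi(\tau))+\int_\tau^0g(\phi(s))ds\big)$ and $\Gamma(\phi):=g(\phi(0))$.
\end{itemize}
Then $U$ is Lipschitz on bounded sets, $U(\phi)\ge\Psi(\phi(0))$ and, for all $w\in\mR^n$,
\begin{align*}
U(\phi)>\Psi(\phi(0))\quad&\Rightarrow\quad D^+U(\phi,w)\le\Gamma(\phi),\\
U(\phi)=\Psi(\phi(0))\quad&\Rightarrow\quad D^+U(\phi,w)\le\max\{\Gamma(\phi),\Psi'(\phi(0);w)\}.
\end{align*}
\end{lemma}

Case $a)$ is \cite[Lemma 5.3]{KJ}, in the form recalled in \cite[Lemma 1]{CKPW}. Adding such a functional to $V$ is the method of \cite{CKPW,Loko}. We follow it to prove $ii)\Rightarrow i)$, with a function $\Psi$ and a rescaling tailored to $\alpha$ and $\sigma$. Case $b)$ is a simpler variant of the functional and derivative estimate of De Iuliis and Pepe \cite[Lemma 1]{DP}. The device of gating the input by the gap $U(\phi)-\Psi(\phi(0))$, which we use for $i)\Rightarrow ii)$, also appears in their work.

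\section{Examples}

The first example shows that either half of the nonlinearity in \eqref{cubic} is harmless on its own.

\begin{example}[Theorem \ref{th-mixed}, but not Theorem \ref{th-old}]
With $H$ as in \eqref{H}, consider
\[
\dot x(t)=-x(t)+\max\{H(x_t),0\}+u(t).
\]
We show in \eqref{contact} below that $\phi(0)H(\phi)\le0$ whenever $V_*(\phi)=\phi(0)^2$. At such $\phi$, we thus have $2\phi(0)f(\phi,v)\le-\phi(0)^2+v^2$. By Lemma \ref{lem-max}, $V_*$ satisfies Assumption \ref{ass} with $a=\min\{1,1/(2\Delta)\}$, $c=0$ and $\gamma(s)=s^2$. For $Q_1(x):=-x|x|$,
\[
\nabla Q_1(\phi(0))f(\phi,v)\le2|\phi(0)|(\phi(0)-v)\le3(\|\phi\|^2+v^2).
\]
Theorem \ref{th-mixed} gives exp-ISS with linear gain, for every $\Delta$. The same holds with $\min$ in place of $\max$, using $Q_1(x)=x|x|$.

Neither \eqref{right} nor \eqref{left} holds, whatever $P$ and $\sigma$. Indeed, for $R>0$, the product $\phi(0)f(\phi,0)$ equals $\frac{14}3R^4-R^2$ for $\phi(\tau)=R(1-\tau/\Delta)$, and $-R^4-R^2$ for $\phi\equiv-R$.
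\end{example}

The second example measures the gain in robustness.

\begin{example}[Theorem \ref{th-margin} for robustness]
Following \cite[Examples 1 and 2]{CKPW}, consider
\begin{align*}
\dot x_1(t)&=-\tfrac12x_1(t)+x_2(t-\Delta)+x_2(t)\left(x_1(t)^2+x_2(t-\Delta)^2\right)+\varepsilon d_1(x_t),\\
\dot x_2(t)&=-2x_2(t)-x_1(t)\left(x_1(t)^2+x_2(t-\Delta)^2\right)+u(t)+\varepsilon d_2(x_t),
\end{align*}
where the $d_i$ are Lipschitz on bounded sets, $|d_i(\phi)|\le\|\phi\|$ and $|\varepsilon|\le1/8$. For $V(\phi)=|\phi(0)|^2+2\int_{-\Delta}^0\phi_2(s)^2ds$, Young's inequality gives \eqref{Vd} with $a=1/2$, $c=4|\varepsilon|$, $\gamma(s)=s^2$. It also gives \eqref{right} with $P=I$ and $\sigma=5/4$. By Theorem \ref{th-margin}, the system is exp-ISS if
\[
|\varepsilon|<\frac1{8(1+5\Delta)}.
\]
For $\Delta=5$, this bound is $1/208$, while both estimates of \cite{CKPW} are below $10^{-9}$.
\end{example}

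\section{Proofs}

\subsection{Proof of Lemma \ref{lem-int}}

By density and (F1), \eqref{int} holds for all $x_0\in\X^n$. Write $M(t):=\|x_t\|^2$.

\emph{Step 1: estimate for global solutions.} Let $u$ be bounded, let $w:=\gamma(\|u\|)$, and suppose that the solution exists on $[0,T+\Delta]$. For $t\in[0,T]$, we have $\Delta|x(t)|^2\le\int_t^{t+\Delta}M$. With $K_1:=1+K/\Delta$, \eqref{int} therefore gives
\begin{equation}\label{over}
M(t)\le K_1\left(M(0)+(1+T+\Delta)w\right),\quad\forall t\in[0,T].
\end{equation}
Applied to the solution restarted at $s\in[0,T]$, this bound yields $M(T)\le K_1(M(s)+(1+T+\Delta)w)$. We average over $s$ and use \eqref{int} again. Fixing $T:=2KK_1$, we obtain
\begin{equation}\label{half}
M(T)\le\tfrac12M(0)+K_2w,
\end{equation}
where $K_2$ depends only on $K$ and $\Delta$. If the solution is global, we iterate as in \cite[Lemma 3]{CKPW}. From \eqref{half}, $M(jT)\le2^{-j}M(0)+2K_2w$ for all $j\in\mathbb N$. Then \eqref{over} gives
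\begin{equation}\label{glob}
M(t)\le2K_12^{-t/T}M(0)+K_3w,\quad\forall t\ge0,
\end{equation}
where $K_3$ depends only on $K$ and $\Delta$.

\emph{Step 2: all solutions are global.} By (F1) at the zero solution, there is $r_0>0$ such that solutions with $u=0$ and $\|x_0\|<r_0$ exist on $[0,T+\Delta]$. By \eqref{half}, they satisfy $\|x_T\|<r_0$, so they are global by induction.

Now fix $x_0\in\X^n$ and a bounded input $u$ that vanishes after some time $t_0$. Let $S$ be the set of $\lambda\in[0,1]$ for which the solution $x^\lambda$ with data $(\lambda x_0,\lambda u)$ is global. Clearly $0\in S$.

If $\lambda\in S$, then \eqref{glob}, applied from time $t_0$, provides $t_1\ge t_0$ with $\|x^\lambda_{t_1}\|<r_0$. By (F1), this remains true for nearby values of $\lambda$, whose solutions are then global. So $S$ is open in $[0,1]$.

By \eqref{glob}, the solutions $x^\lambda$, $\lambda\in S$, have a common bound. If $\lambda$ lies in the closure of $S$, then (F1) shows that $x^\lambda$ obeys this bound on its whole domain, so it is global. Hence $S$ is closed, and $S=[0,1]$.

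Finally, given any $u\in\mathcal U^m$ and $t>0$, replace $u$ by zero after $t$. The above shows that the solution exists up to $t$ and satisfies \eqref{glob} at that time with $w=\gamma(\|u_{[0,t]}\|)$. Taking square roots ends the proof.

\subsection{Proof of Lemma \ref{lem-mixed}}

Let $y:=|x|^2$, $w:=\gamma(\|u_{[0,T]}\|)$ and $M(t):=\|x_t\|^2$, with $M(t):=M(0)$ for $t<0$. Let $q_i(t):=Q_i(x(t))/p_m$, $\rho:=p_M/p_m\ge1$ and $L:=2\sigma/p_m$. Then $y\le\max_i|q_i|\le\rho y$, and $\dot q_i\le L(M+w)$ almost everywhere on $[0,T]$. Set $h:=\Delta/(1+6\Lambda)$, so that $h\le\Delta$ and $Lh\le1/6$.

Fix $t\in[0,T]$ and define
\[
I_t:=[\max\{0,t-\Delta-h\},t],\qquad D(t):=M(t)+M(t-\Delta)+M(t-2\Delta)+w.
\]
For $r\in I_t$, the interval $[r-\Delta,r]$ is covered by the three windows appearing in $D(t)$. Hence $\dot q_i\le LD(t)$ almost everywhere on $I_t$. We claim that
\begin{equation}\label{claim}
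M(t)\le LhD(t)+\rho\left(y(t)+\frac1h\int_{I_t}y+M(0)\mathbf 1_{[0,2\Delta]}(t)\right).
\end{equation}
Pick $s\in[t-\Delta,t]$ with $y(s)=M(t)$. If $s\le0$, then $t\le\Delta$ and $M(t)\le M(0)$, so \eqref{claim} holds. Otherwise, pick $i$ with $|q_i(s)|\ge M(t)$.

\emph{Case 1: $q_i(s)\ge M(t)$.} On $[\max\{0,s-h\},s]\subset I_t$, we have $\rho y\ge q_i\ge M(t)-LhD(t)$. Either this interval has length $h$, or it contains $0$, in which case $t\le2\Delta$. Both alternatives give \eqref{claim}.

\emph{Case 2: $q_i(s)\le-M(t)$.} On $[s,\min\{t,s+h\}]\subset I_t$, we have $\rho y\ge-q_i\ge M(t)-LhD(t)$. This interval has length $h$ or contains $t$, and \eqref{claim} follows again.

We now integrate \eqref{claim} over $[0,T]$. We have $\int_0^TD\le3\int_0^TM+3\Delta M(0)+Tw$ and, by Fubini's theorem, $\int_0^T(\int_{I_t}y)\,dt\le(\Delta+h)\int_0^Ty$. Since $2+\Delta/h=3(1+2\Lambda)$, we get
\[
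\frac12\int_0^TM\le3\rho(1+2\Lambda)\int_0^Ty+\left(2\rho+\tfrac12\right)\Delta M(0)+\frac{Tw}6,
\]
which implies \eqref{avg}.

\subsection{Proof of Lemma \ref{lem-sharp}}

Let $\Lambda:=L\Delta$, $\kappa:=\kappa(\Lambda)$, $\theta:=(1-\kappa)/\Lambda$ and $\beta:=\theta\Delta$. From $\kappa^2+2\Lambda\kappa=1$ and $\kappa+\Lambda\ge1$, we get
\begin{equation}\label{ids}
0<\theta\le1,\qquad L\beta=1-\kappa,\qquad\theta-\tfrac12\Lambda\theta^2=\kappa.
\end{equation}
The function $M$ is Lipschitz. Let $E:=y-\kappa M-\beta\dot M$. Almost everywhere on the set $\{y=M\}$, we have $\dot M=\dot y\le LM$, hence $E\ge0$. We will show that each connected component $(t_0,t_1)$ of $\{t\in(0,T):y(t)<M(t)\}$ satisfies
\begin{equation}\label{comp}
\int_{t_0}^{t_1}E\ge\beta\left(y(t_1)-M(t_1)\right).
\end{equation}
The right-hand side vanishes unless $t_1=T$. Summing over the components thus gives $\int_0^TE\ge\beta(y(T)-M(T))$, that is,
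\[
\int_0^T(y-\kappa M)\ge\beta\left(y(T)-M(0)\right)\ge-\Delta M(0),
\]
which is the desired inequality.

It remains to prove \eqref{comp}. If $y(t)<M(t)$, then $M(t+h)\le M(t)$ for small $h>0$. So $M$ is non-increasing on $[t_0,t_1]$. Define $Y(t):=\max_{[t,t_1]}y$ for $t\in[t_0-\Delta,t_1]$. For $t\in[t_0,t_1]$, we have $Y(t-\Delta)=\max_{[t,t_1]}M=M(t)$. In particular, $y(t_1)\le Y\le M(t_0)$, and
\begin{equation}\label{shift}
\int_{t_0}^{t_1}(Y-M)=\int_{t_1-\Delta}^{t_1}Y-\int_{t_0-\Delta}^{t_0}Y\ge\Delta\left(y(t_1)-M(t_0)\right).
\end{equation}

As in Riesz's rising sun lemma, consider a component $(r,s)$ of $\{t\in(t_0,t_1):y(t)<Y(t)\}$. On it, $Y$ is constant and equal to $y(s)$. Its length $\ell:=s-r$ is at most $\Delta$. Otherwise, any $t\in(r+\Delta,s)$ would satisfy $M(t)<y(s)\le M(s)$, contradicting the monotonicity of $M$. This monotonicity also gives, for $t\in[r,s]$,
\[
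y(t)\ge y(s)-L\int_t^sM\ge y(s)-L\,\frac{s-t}\ell\int_r^sM.
\]
We integrate over $[s-\theta\ell,s]$ and use $y\ge0$ on the rest of $[r,s]$:
\[
\int_r^sy\ge\theta\ell y(s)-\frac{L\theta^2\ell}2\int_r^sM\ge\int_r^s\left(\theta Y-\tfrac12\Lambda\theta^2M\right).
\]
Outside these components, $y=Y\ge\theta Y-\frac12\Lambda\theta^2M$. Using \eqref{shift} and \eqref{ids}, we conclude that
\[
\int_{t_0}^{t_1}y\ge\int_{t_0}^{t_1}\left(\theta Y-\tfrac12\Lambda\theta^2M\right)\ge\kappa\int_{t_0}^{t_1}M+\beta\left(y(t_1)-M(t_0)\right),
\]
which is equivalent to \eqref{comp}.

\subsection{Proof of Theorem \ref{th-mixed} and of Item $i)$ of Theorem \ref{th-margin}}\label{pf-main}

Take $x_0$, $u$ and $T$ as in Lemma \ref{lem-int}, and let $w:=\gamma(\|u_{[0,T]}\|)$. In the setting of Theorem \ref{th-mixed}, Lemma \ref{lem-mixed} provides \eqref{avg}.

In the setting of Theorem \ref{th-margin}, let $y:=x^\top Px+p_mw$. Its sliding maximum satisfies $M(t)\ge p_m(\|x_t\|^2+w)$, so \eqref{right} gives $\dot y\le LM$ with $L:=2\sigma/p_m$. By Lemma \ref{lem-sharp},
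\[
p_m\kappa(L\Delta)\int_0^T\|x_t\|^2dt\le p_M\int_0^T|x(t)|^2dt+p_M\Delta\|x_0\|^2+p_m(T+\Delta)w.
\]
So \eqref{avg} now holds with $\kappa_*=p_m\kappa(L\Delta)/p_M$.

In both settings, the assumption on $c$ reads $c<a\kappa_*$. Integrating \eqref{Vd} with the help of (F2) and \eqref{Vb}, we get
\[
a\int_0^T|x(t)|^2dt\le\overline a\|x_0\|^2+c\int_0^T\|x_t\|^2dt+Tw.
\]
Together with \eqref{avg}, this yields \eqref{int} with $K:=(\overline a+1+aC)/(a\kappa_*-c)$, and Lemma \ref{lem-int} applies.

\subsection{Proof of Item $ii)$ of Theorem \ref{th-margin}}\label{pf-opt}

\emph{Step 1: a nearly extremal signal.} Pick $L\in(0,2\sigma)$ such that $\kappa:=\kappa(L\Delta)<c/a$. Let $b:=1-\kappa$, so that $0<b<1$ and $b\le L\Delta$. Let $T:=\Delta+L^{-1}\ln(1/b)$ and
\[
y_*(t):=\begin{cases}\max\{0,b-L(\Delta-t)\},&t\in[0,\Delta],\\ be^{L(t-\Delta)},&t\in[\Delta,T].\end{cases}
\]
Then $\int_0^Ty_*=(1+\kappa^2)/(2L)=\kappa(\Delta+\kappa/L)$. For $\varepsilon\in(0,\Delta)$, the function $y_\varepsilon(t):=\max\{y_*(t),1-t/\varepsilon\}$ equals $1$ at $0$ and at $T$, so it extends to a Lipschitz $T$-periodic function. Its sliding maximum $M_\varepsilon$ equals $1$ on $[0,\Delta]$ and is at least $y_*$ on $[\Delta,T]$. Hence $M_\varepsilon\ge b$, $\dot y_\varepsilon\le LM_\varepsilon$ almost everywhere, and $\int_0^TM_\varepsilon\ge\Delta+\kappa/L$. Since $\int_0^Ty_\varepsilon\le\int_0^Ty_*+\varepsilon/2$, we can fix $\varepsilon$ so that $\int_0^T(cM_\varepsilon-ay_\varepsilon)>0$.

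Let $y:=\eta+y_\varepsilon*\varrho_\eta$, where $\varrho_\eta$ is a non-negative mollifier of width $\eta$, and let $M$ be its sliding maximum. Then $\dot y\le LM_\varepsilon*\varrho_\eta$. As $\eta\to0$, $y$ tends uniformly to $y_\varepsilon$, and both $M$ and $M_\varepsilon*\varrho_\eta$ tend uniformly to $M_\varepsilon\ge b$. For small $\eta$, the smooth, positive, $T$-periodic function $y$ therefore satisfies
\begin{equation}\label{strict}
\dot y<2\sigma M\ \text{ everywhere},\qquad\int_0^T(cM-ay)>0.
\end{equation}

\emph{Step 2: a periodic orbit.} By \eqref{strict}, some smooth $T$-periodic function of zero mean lies strictly below $cM-ay$. Let $G$ be a primitive of it, with the constant chosen so that $Z:=G-ay>0$. For $\delta>0$, define
\begin{align*}
\xi(t)&:=\left(\sqrt{y(t)},\ \delta\sqrt{Z(t)}\cos\tfrac{2\pi t}T,\ \delta\sqrt{Z(t)}\sin\tfrac{2\pi t}T\right)^\top,\\
V(\phi)&:=a\phi_1(0)^2+\delta^{-2}\left(\phi_2(0)^2+\phi_3(0)^2\right).
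\end{align*}
Then $V(\xi_t)=G(t)$ and $|\xi|^2=y+\delta^2Z$. We can thus fix $\delta\le a^{-1/2}$ so small that
\begin{equation}\label{two}
\phi(0)^\top w<\sigma\|\phi\|^2,\qquad D^+V(\phi,w)<-a|\phi(0)|^2+c\|\phi\|^2
\end{equation}
hold for $(\phi,w)=(\xi_t,\dot\xi(t))$ and all $t$.

\emph{Step 3: the vector field.} The last two coordinates show that $\xi$ is a smooth embedding of the circle $\mR/T\mathbb Z$. So there is a smooth compactly supported $F:\mR^3\to\mR^3$ with $F(\xi(t))=\dot\xi(t)$. The set of $\phi\in\X^3$ satisfying \eqref{two} with $w=F(\phi(0))$ is open and does not contain $0$. It contains the compact set $\mathcal O:=\{\xi_t:t\in[0,T]\}$, hence its $r$-neighborhood for some $r>0$. Let $\chi(\phi):=\max\{0,1-\mathrm{dist}(\phi,\mathcal O)/r\}$ and
\[
f_0(\phi):=\chi(\phi)F(\phi(0))-(1-\chi(\phi))\phi(0).
\]
As $\chi$ is Lipschitz with bounded support, $f_0$ is globally Lipschitz. Also, $f_0(0)=0$ and $\xi$ is a solution. The left-hand sides in \eqref{two} are linear in $w$, and the non-strict inequalities hold at every $\phi$ for $w=-\phi(0)$. By convexity, they hold for $w=f_0(\phi)$. This gives \eqref{right} and \eqref{Vd}, while \eqref{Vb} holds with $\overline a=\delta^{-2}$.

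\subsection{Proof of Lemma \ref{lem-max}}

Only case $b)$ needs a proof. Let $U_\tau(\phi)$ be the quantity being maximized. It is Lipschitz on bounded sets, uniformly in $\tau$, and $U_0(\phi)=\Psi(\phi(0))$. This gives the first two claims. Let $z:=\phi(0)$. For $\tau\in[-\Delta,-h]$,
\[
U_\tau(\phi_{h,w})=U_{\tau+h}(\phi)+\int_0^hg(z+rw)dr\le U(\phi)+hg(z)+o(h).
\]
For $\tau=s-h$ with $s\in[0,h]$,
\[
U_\tau(\phi_{h,w})=\Psi(z+sw)+\int_s^hg(z+rw)dr\le\Psi(z)+h\max\{g(z),\Psi'(z;w)\}+o(h).
\]
Both remainders are uniform in $\tau$, which proves the second implication. If $\Psi(z)<U(\phi)$, the second bound is below the first for small $h$, which proves the first implication.

\subsection{Proof of Theorem \ref{th-GES}}\label{pf-GES}

We treat all vector fields
\[
f_0(\phi)=-b\phi(0)+k(\|\phi\|)H(\phi),
\]
where $b>0$, $k$ is positive and locally Lipschitz, and $r^2k(r)\to+\infty$ as $r\to+\infty$. System \eqref{cubic} corresponds to $b=1$ and $k\equiv1$. Given an unbounded growth rate $\sigma$, we take $b:=\sigma(0)/2$ and $k(r):=\sigma(r)/(6+6r^2)$. Since $|H(\phi)|\le3\|\phi\|^3$, we then have $|f_0(\phi)|\le\sigma(\|\phi\|)\|\phi\|$.

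\emph{Step 1: dissipation.} We claim that
\begin{equation}\label{contact}
V_*(\phi)=\phi(0)^2\quad\Rightarrow\quad\phi(0)H(\phi)\le0.
\end{equation}
Let $z:=\phi(0)$, which we may assume non-zero, and $J(\phi):=\frac1\Delta\int_{-\Delta}^0\phi^2$. By \eqref{coer}, $s:=J(\phi)/(2z^2)$ lies in $[0,1]$. Taking $\tau=-\Delta$ in \eqref{Vstar} gives $\phi(-\Delta)^2\le z^2(1+s)$. By convexity, $(1+s)^{3/2}\le1+2s$ on $[0,1]$. Hence $|\phi(-\Delta)|^3\le|z|^3+|z|J(\phi)$, which proves \eqref{contact}.

Lemma \ref{lem-max}, with $\Psi(z)=z^2$ and $g(z)=-z^2/(2\Delta)$, now gives \eqref{pw} with $a:=\min\{2b,1/(2\Delta)\}$. By \eqref{coer} and (F2), solutions issued from $\mathcal W^1$ are bounded, hence global.

\emph{Step 2: slow solutions.} Fix any $T>0$. We construct $x_0\ne0$ with $\|x_T\|\ge\|x_0\|/2$. As $T$ is arbitrary, this contradicts GES. Let
\[
\omega(t):=2+\frac t\Delta,\qquad\delta:=\frac1{2\omega(T)},\qquad\varepsilon:=\frac{\delta^3}{3(1+\omega(T))}.
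\]
Choose a $\Delta$-periodic $C^1$ function $p:\mR\to[0,1]$ with maximum $1$ and mean at most $\varepsilon$. For $R>0$, let $x$ be the solution equal to $Rp$ on $[-\Delta,0]$. Then $y:=x/R$ satisfies
\[
\dot y(t)=-by(t)+K(t)H(y_t),\qquad K(t):=R^2k(R\|y_t\|).
\]
This equation has the form $\dot y(t)=A(t)y(t)+K(t)y(t-\Delta)^3$ with $A$ continuous. Variation of constants on successive delay intervals thus shows that $y\ge0$. We claim that, for $R$ large enough,
\begin{equation}\label{tube}
p(t)-\delta\omega(t)<y(t)<p(t)+\varepsilon\omega(t),\quad\forall t\in[-\Delta,T].
\end{equation}
Since $p$ takes the value $1$ in each window of length $\Delta$, \eqref{tube} implies $\|y_T\|\ge1/2$, as desired.

The inequalities \eqref{tube} hold on $[-\Delta,0]$. Suppose that one of them first fails at $t\in(0,T]$. Their non-strict versions hold up to $t$, so
\[
\tfrac12\le\|y_t\|\le\tfrac32,\qquad J(y_t)\le\tfrac32\varepsilon(1+\omega(T))=\tfrac12\delta^3.
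\]
In particular, $K(t)\ge K_R:=\frac49\inf_{r\ge R/2}r^2k(r)$, and $K_R\to+\infty$ as $R\to+\infty$.

\emph{Case 1: $y(t)=p(t)+\varepsilon\omega(t)$.} As $p(t-\Delta)=p(t)$ and $\omega(t-\Delta)=\omega(t)-1$, we have $0\le y(t-\Delta)\le y(t)-\varepsilon$. Hence $H(y_t)\le-\varepsilon^3$ and $\dot y(t)\le-K_R\varepsilon^3$. But a first contact requires $\dot y(t)\ge\dot p(t)\ge-\|\dot p\|$.

\emph{Case 2: $y(t)=p(t)-\delta\omega(t)$.} Then $0\le y(t)\le1$ and $y(t-\Delta)\ge y(t)+\delta$. Hence $H(y_t)\ge\delta^3-J(y_t)\ge\delta^3/2$ and $\dot y(t)\ge-b+K_R\delta^3/2$. But a first contact requires $\dot y(t)\le\dot p(t)\le\|\dot p\|$.

As $p$, $\varepsilon$ and $\delta$ do not depend on $R$, both cases are impossible for large $R$. This proves \eqref{tube}.

\subsection{Proof of Theorem \ref{th-ISS}}\label{pf-ISS}

\emph{Proof of $ii)\Rightarrow i)$.} Define the $\mathcal K_\infty$ functions $B(r):=\int_0^rs\alpha(s)ds$ and $G(r):=r^2\sigma(r)$. As $\alpha$ increases, Chebyshev's integral inequality gives $B(r)\ge\frac r2\int_0^r\alpha$. So $ii)$ implies $B(r)/G(r)\to+\infty$. We can therefore pick $k\in\mathcal K_\infty$ with
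\[
k(s)\le\min\left\{s^2,\ \frac s{4G(B^{-1}(e^{2\Delta}s))}\right\},\quad\forall s>0,
\]
because the right-hand side is continuous, positive, and tends to infinity with $s$. Then $\Phi(s):=\int_0^sk(r)r^{-1}dr$ is $C^1$ and of class $\mathcal K_\infty$.

The function $\Psi(x):=B(|x|)$ is $C^1$, with gradient $\alpha(|x|)x^\top$. Let $U$ be the associated functional in case $a)$ of Lemma \ref{lem-max}. We have $e^{-2\Delta}B(\|\phi\|)\le U(\phi)\le B(\|\phi\|)$, whence
\begin{equation}\label{quarter}
\Phi'(U(\phi))\,G(\|\phi\|)\le\tfrac14.
\end{equation}
The functional $W:=V+\Phi\circ U$ is Lipschitz on bounded sets and lies between two $\mathcal K_\infty$ functions of $\|\phi\|$.

Suppose that $\gamma(|v|)\le G(\|\phi\|)$, and evaluate all derivatives at $(\phi,f(\phi,v))$. Lemma \ref{lem-max} leaves two possibilities. In the first, $D^+U\le-2U(\phi)$, and \eqref{n2} gives
\[
D^+W\le-2k(U(\phi))+\gamma(|v|).
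\]
In the second, $U(\phi)=B(|\phi(0)|)$ and $D^+U\le\alpha(|\phi(0)|)\phi(0)^\top f(\phi,v)$. By \eqref{n3}, this is at most $2\alpha(|\phi(0)|)G(\|\phi\|)$, so \eqref{n2} and \eqref{quarter} give
\[
D^+W\le-\tfrac12\alpha\left(B^{-1}(U(\phi))\right)+\gamma(|v|).
\]
In view of the lower bound on $U$, there is $\tilde\alpha\in\mathcal K_\infty$ such that $D^+W\le-2\tilde\alpha(\|\phi\|)+\gamma(|v|)$ in both cases. Hence $D^+W\le-\tilde\alpha(\|\phi\|)$ whenever $\gamma(|v|)\le\min\{G(\|\phi\|),\tilde\alpha(\|\phi\|)\}$, and ISS follows from (F3).

\emph{Proof of $i)\Rightarrow ii)$ and of the last assertion.} If $ii)$ fails, there are $C>0$ and $r_j\to+\infty$ such that
\begin{equation}\label{fail}
\int_0^{r_j}\alpha(s)ds\le Cr_j\sigma(r_j).
\end{equation}
As $\alpha\in\mathcal K_\infty$, this forces $\sigma(r_j)\to+\infty$. Let $b:=\sigma(0)/2$ and $K:=\alpha(\sqrt2)+(12C+1)/\Delta$. On $\mR^2$, define
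\[
\Psi(x):=\frac1b\int_0^{|x|}\frac{\alpha(s)}sds,\qquad g(x):=Kx_2^2-\alpha(|x|).
\]
Both are locally Lipschitz, since $\alpha$ is. Moreover, $\Psi$ is a $\mathcal K_\infty$ function of $|x|$ and $\Psi'(x;-bx)=-\alpha(|x|)\le g(x)$. Let $U$ be the associated functional in case $b)$ of Lemma \ref{lem-max}, and let $\chi(\phi):=\min\{1,U(\phi)-\Psi(\phi(0))\}\in[0,1]$. With $\mathrm{sat}$ denoting the projection onto $[-1,1]$, set
\begin{align*}
f(\phi,v)&:=-b\phi(0)+\chi(\phi)\begin{pmatrix}\frac12\sigma(\|\phi\|)\|\phi\|\,\mathrm{sat}(v_1)\\ bv_2\end{pmatrix},\\
V(\phi)&:=U(\phi)+\frac Kb\phi_2(0)^2.
\end{align*}
Both maps are Lipschitz on bounded sets and vanish at zero, and $V(\phi)\ge\Psi(\phi(0))$. In particular, \eqref{n1} holds. We also have $|f(\phi,v)|\le\sigma(\|\phi\|)\|\phi\|+b|v|$ and $\phi(0)^\top f(\phi,v)\le\sigma(\|\phi\|)\|\phi\|^2+b|v|^2$.

If $U(\phi)=\Psi(\phi(0))$, then $f(\phi,v)=-b\phi(0)$. So Lemma \ref{lem-max} gives $D^+U\le g(\phi(0))$ in all cases, and
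\[
D^+V\le g(\phi(0))+2K\phi_2(0)\left(\chi(\phi)v_2-\phi_2(0)\right)\le-\alpha(|\phi(0)|)+K|v|^2.
\]
Thus \eqref{n2} and \eqref{n3} hold with $\gamma(s):=\max\{K,b\}s^2$.

It remains to disprove ISS. Take $r=r_j\ge2$ with $\sigma(r)\ge\max\{4b,8/\Delta\}$, and let $\nu:=r\sigma(r)/4$. Let $z$ be the $\Delta$-periodic function that, on each period, rises from $0$ to $\sqrt{r^2-1}$ with slope $\nu$, returns to $0$ with slope $-\nu$, and then stays at $0$. This is possible because $2r/\nu\le\Delta$. The signal $x:=(z,1)^\top$ satisfies $\|x_t\|=r$ for all $t$.

Where $z\le1$, we have $|x|\le\sqrt2$. Where $z\ge1$, the norm $|x|$ varies at speed at least $\nu/\sqrt2$. By \eqref{fail},
\[
\int_0^\Delta\alpha(|x(t)|)dt\le\Delta\alpha(\sqrt2)+\frac{2\sqrt2}\nu\int_0^r\alpha(s)ds\le\Delta\alpha(\sqrt2)+12C=K\Delta-1.
\]
Taking $\tau=-\Delta$ in the definition of $U$ and using periodicity, we get $U(x_t)\ge\Psi(x(t))+1$. Hence $\chi(x_t)=1$ for all $t$. It follows that $x$ is the solution corresponding to
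\[
u_1:=\frac{2(\dot z+bz)}{r\sigma(r)},\qquad u_2:=1,
\]
because $|u_1|\le\frac12+2b/\sigma(r)\le1$. Inputs with $\|u\|\le\sqrt2$ therefore sustain periodic solutions of arbitrarily large amplitude $r_j$. ISS would imply $r_j\le\mu(\sqrt2)$ for all large $j$, a contradiction.

\section{Conclusion}

A quadratic point-wise dissipation yields exp-ISS under a one-sided condition that contains the right and left growth conditions of \cite{CKPW}, even if the LKF is merely non-negative. In terms of the growth of the vector field, linear growth gives exp-ISS, any superlinear growth may destroy GES, subcubic growth still gives ISS, and cubic growth may destroy ISS. For right growth in the Euclidean norm, we have also found the optimal margin for the history term.

Some questions are not settled here. The margin under left growth is not computed exactly, and Theorem \ref{th-margin} does not cover the case where $c$ equals the critical value. Theorem \ref{th-ISS} concerns right growth only, and its counterpart for left growth remains to be found. Finally, \eqref{cubic} involves a distributed delay, and it would be interesting to have an equally simple counterexample with discrete delays only.

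\end{document}
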